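# A short proof of the central limit theorem for eigenvalue statistics of weighted random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Nam, Otto and Svane proved three theorems on linear eigenvalue statistics of the weighted random connection model: variance asymptotics and an $n^{-1/2}$ Berry–Esseen bound for polynomials, and a central limit theorem for a weighted $H^2$ class of test functions. We give a short proof of all three, under weaker hypotheses and from textbook facts only. One covariance identity and a monotonicity argument replace stabilization theory and the second-order Poincaré inequality. Cauchy interlacing replaces the Fourier–Duhamel argument.

## 1. Introduction

### The model

Let $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$ for $n\ge1$. Let $U$ be a random variable with law $\mu$ on $[1,\infty)$. The vertex set $V$ is a Poisson process on $W_n\times[1,\infty)$ with intensity $\lambda=dx\,\mu(du)$, and we write its points as $v=(x_v,u_v)$. Given $V$, distinct vertices $v,w$ are joined independently with probability
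$$p(v,w)=\varphi\big(\|x_v-x_w\|^d/\kappa(u_v,u_w)\big).$$
Here $\varphi:[0,\infty)\to[0,1]$ and the symmetric kernel $\kappa$ are measurable, and throughout
$$M:=\int_{\mathbb R^d}\varphi(\|x\|^d)\,dx<\infty,\qquad 1\le\kappa(u,u')\le c_\kappa uu'.$$
The proof of the theorem uses only translation invariance and, with $K=c_\kappa M$, the bound
$$\int_{\mathbb R^d}p(v,w)\,dx_w=M\kappa(u_v,u_w)\le Ku_vu_w.\tag{1}$$

Let $A_n$ be the adjacency matrix, and put
$$L_n(f)=\operatorname{Tr}f(A_n),\qquad Z_n(f)=\frac{L_n(f)-\mathbb EL_n(f)}{\sqrt n},\qquad \|f\|_a^2=\int_{\mathbb R}f'(t)^2e^{-a|t|}\,dt.$$
We write $\mathcal N$ for a standard normal variable, and $d_W,d_K$ for the Wasserstein and Kolmogorov distances.

**Theorem.**

**(a)** *Let $f$ be a polynomial of degree at most $m$, where $m\ge1$. If $\mathbb EU^{2m-2}<\infty$, then $\sigma_f^2=\lim_{n\to\infty}n^{-1}\operatorname{Var}L_n(f)$ exists and is finite.*

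**(b)** *If moreover $\mathbb EU^{4m-4}<\infty$, then $Z_n(f)\to\sigma_f\mathcal N$ in $d_W$, and hence in distribution. If $\sigma_f>0$, there is a constant $C$ such that, for $d_*\in\{d_W,d_K\}$ and every $n$ for which the left side is defined,*
$$d_*\bigg(\frac{L_n(f)-\mathbb EL_n(f)}{\sqrt{\operatorname{Var}L_n(f)}},\ \mathcal N\bigg)\le\frac C{\sqrt n}.$$

**(c)** *Suppose $\mathbb Ee^{r\sqrt U}<\infty$ for all $r>0$. Let $f$ be locally absolutely continuous, with $\|f\|_a<\infty$ for some $a>0$. Then $\sigma_f^2=\lim_{n\to\infty}n^{-1}\operatorname{Var}L_n(f)$ exists and is finite, and $Z_n(f)\to\sigma_f\mathcal N$ in $d_W$.*

### Previous results

Hirsch, Nam and Otto [11] treated the random geometric graph. For the present model, the best previous results are Theorems 1–3 of Hirsch, Nam, Otto and Svane [12], whose proof is the only one I know of. They take $\varphi$ non-increasing. With $M_{1/4}=\int\varphi(\|x\|^d)^{1/4}dx$, the remaining hypotheses compare as follows.

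| | In [12] | Here |
|---|---|---|
| (a) | $\mathbb EU^{3m-1}<\infty$ | $\mathbb EU^{2m-2}<\infty$ |
| (b) | $\mathbb EU^{6m}<\infty$ and $M_{1/4}<\infty$ | $\mathbb EU^{4m-4}<\infty$ |
| (c), model | $\mathbb Ee^{\eta U}<\infty$ for some $\eta>0$, and $M_{1/4}<\infty$ | $\mathbb Ee^{r\sqrt U}<\infty$ for all $r$ |
| (c), test function | $f(0)=0$ and $f,f',f''\in L^2(\operatorname{sech}^2(ct)\,dt)$ | $f'\in L^2(e^{-a\lvert t\rvert}dt)$ |

Since $r\sqrt U\le\eta U+r^2/(4\eta)$ and $\operatorname{sech}^2(ct)\ge e^{-2c|t|}$, the Theorem contains all three theorems of [12].

### What is new

The main contribution is the proof. The weaker hypotheses are a by-product.

1. **Variance.** In [12], part (a) comes from the weak stabilization theorems of [5, 16]. Here the variance is a finite sum of integrals, and dominated convergence applies.

2. **Rate.** In [12], part (b) comes from the six-term Malliavin–Stein bound of [14]. This requires fourth moments of first and second differences, and spatial decay estimates for the second differences. Here both distances are bounded at once by two variances of the kind already treated in (a).

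3. **General test functions.** In [11, 12], the variance is bounded by exponential twisting, Fourier inversion and Duhamel's formula, and [12] needs four trace estimates. Here we use one deterministic inequality (Lemma 4) and one trace estimate (Lemma 5).

The outside inputs are the Mecke formula and the Laplace functional of a Poisson process, the standard bounds for Stein's equation, the Efron–Stein inequality, and the min–max principle with Cauchy interlacing. Each is stated where it is used. No result of [11, 12] is assumed.

**Credit.** Stein's method for subgraph counts goes back to [1], and Section 3 uses a size-bias or Palm coupling, as in [7, 8]. Using monotonicity to reach the Kolmogorov distance is an idea of Shao and Zhang [17], brought to Poisson space in [13]. Interlacing is a standard tool for test functions of bounded variation [2, 3, 9], and Lemma 4 adapts it to exponentially growing ones. I keep three ideas from [12]: integration along spanning trees (after [10]), domination of $A_n$ by a diagonal matrix, and approximation by polynomials.

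## 2. Local sums and the variance

Let $V'$ be an independent copy of $V$. Call the points of $V$ red and those of $V'$ blue, and draw edges on $V\cup V'$ by the same rule as before. The red subgraph is the original graph. We identify a set of vertices with the coloured graph it induces.

Let $\Phi(S,B)$ be a function of two disjoint vertex sets and of all edges within $S\cup B$. Assume that $\Phi$ is non-negative, or bounded in absolute value by $C^{1+|S|+|B|}$ for some $C$. For fixed $n$, every function used below is of this kind. The multivariate Mecke formula [15, Theorem 4.4], applied after averaging over the edges, says that
$$\mathbb E\sum_{S\subseteq V}\Phi(S,V\setminus S)=\sum_{j\ge0}\frac1{j!}\int\mathbb E\,\Phi(\{v_1,\dots,v_j\},V)\,d\lambda^j.\tag{2}$$
On the right, the $v_i$ are added as extra vertices, with edges drawn by the usual rule. We need two consequences.

First, Mecke's formula for $V'$ shows that $\mathbb E\sum_{S\subseteq V'}\Phi(S,V)$ also equals the right side of (2). Hence
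$$\mathbb E\sum_{S\subseteq V}\Phi(S,V\setminus S)=\mathbb E\sum_{S\subseteq V'}\Phi(S,V).\tag{3}$$

Second, let $Y=\sum_{S\subseteq V}\psi(S)$ and take $\Phi(S,B)=\psi(S)H(B)$. The edges among the added vertices are independent of the graph on $V$, so the right side of (2) equals $\mathbb EY\cdot\mathbb EH(V)$. Therefore
$$\operatorname{Cov}(Y,H(V))=\mathbb E\sum_{S\subseteq V}\psi(S)\big[H(V)-H(V\setminus S)\big].\tag{4}$$
Taking $H(B)=\sum_{T\subseteq B}\psi(T)$ gives
$$\operatorname{Var}Y=\mathbb E\sum_{S,T:\ S\cap T\ne\emptyset}\psi(S)\psi(T).\tag{5}$$
These identities also hold for $V\cup V'$, which is a Poisson process with colour as an extra mark.

**Definition.** A *local sum of order $k$* is a variable $\sum_{S\subseteq V\cup V'}\psi(S)$ such that:

- $\psi(S)$ depends only on the isomorphism type of the coloured graph $S$, and not on positions, weights or $n$;
- $\psi(S)=0$ unless $S$ is connected and $1\le|S|\le k$.

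**Gluing rule.** Consider a sum over pairs $(S,T)$ of intersecting connected sets of size at most $k$. Suppose each term depends only on the isomorphism type of the coloured graph $S\cup T$ with $S$ and $T$ distinguished. Then the sum is a local sum of order $2k-1$. To see this, group the terms according to $S\cup T$, which is connected and has at most $2k-1$ vertices.

**Lemma 1.** *Let $Y$ be a local sum of order $k$.*

1. *If $\mathbb EU^{k-1}<\infty$, then $\mathbb EY/n$ has a finite limit.*
2. *If $\mathbb EU^{2k-2}<\infty$, then $\operatorname{Var}Y/n$ has a finite limit.*

*Proof.* By (5) and the gluing rule, the second claim follows from the first.

For the first, (2) writes $\mathbb EY$ as a finite sum of terms $\frac1{j!}\int\bar\psi\,d\lambda^j$, one for each $j\in\{1,\dots,k\}$ and each colouring of $v_1,\dots,v_j$. Here $v_i=(x_i,u_i)$, and $\bar\psi(v_1,\dots,v_j)$ is the mean of $\psi(\{v_1,\dots,v_j\})$ over the edges. The function $\psi$ takes finitely many values, and every connected graph has a spanning tree. So
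$$|\bar\psi|\le\max|\psi|\sum_\tau\prod_{\{i,l\}\in\tau}p(v_i,v_l),$$
where $\tau$ runs over the trees on $\{1,\dots,j\}$.

Fix $x_1=0$ and integrate $x_2,\dots,x_j$ over $\mathbb R^d$, one leaf at a time. By (1), each product has integral at most $K^{j-1}\prod_iu_i^{\deg_\tau(i)}\le K^{j-1}\prod_iu_i^{k-1}$. Thus $\bar\psi|_{x_1=0}$ is integrable with respect to $dx_2\cdots dx_j\,d\mu^j$. By translation invariance,
$$\frac1n\int\bar\psi\,d\lambda^j=\int\bar\psi|_{x_1=0}\ \frac{|W_n\cap(W_n-x_2)\cap\dots\cap(W_n-x_j)|}{n}\,dx_2\cdots dx_j\,d\mu^j.$$
The fraction is at most $1$ and tends to $1$, so dominated convergence applies. ∎

**Proof of (a).** Let $f(t)=\sum_{q=0}^m\alpha_qt^q$. For a vertex set $B$ with adjacency matrix $A_B$, put $F(B)=\operatorname{Tr}f(A_B)$. The trace of $A_B^q$ counts closed walks of length $q$, where a walk of length $0$ is a single vertex. Hence
$$F(B)=\sum_{S\subseteq B}\psi(S),\qquad\psi(S)=\sum_{q=0}^m\alpha_q\,\#\{\text{closed walks of length $q$ with vertex set }S\}.\tag{6}$$
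So $L_n(f)=F(V)$ is a local sum of order $m$, with summand $\psi(S)\mathbf 1\{S\text{ is red}\}$. Apply Lemma 1. ∎

## 3. The Berry–Esseen bound

Keep $F$ and $\psi$ as in (6). For a set $S$ that is entirely red or entirely blue, put
$$D_S=F(V\cup S)-F(V\setminus S)=\sum_{T\subseteq V\cup S:\ T\cap S\ne\emptyset}\psi(T).$$
Define
$$R=\sum_{S\subseteq V}\psi(S)D_S,\qquad Q=\sum_{S\subseteq V}|\psi(S)|D_S-\sum_{S\subseteq V'}|\psi(S)|D_S.$$
By the gluing rule, $R$ and $Q$ are local sums of order $2m-1$. Write $s^2=\operatorname{Var}F(V)$. Then $\mathbb ER=s^2$ by (5), and $\mathbb EQ=0$ by (3).

**Proposition 2.** *If $s>0$ and $Z=(F(V)-\mathbb EF(V))/s$, then*
$$\max\{d_W(Z,\mathcal N),\,d_K(Z,\mathcal N)\}\le\frac{\sqrt{\operatorname{Var}R}+2\sqrt{\operatorname{Var}Q}}{s^2}.$$

*Proof.* Let $\ell$ be either a $1$-Lipschitz function or an indicator $\mathbf 1_{(-\infty,z]}$. We use the following facts from [6, Lemmas 2.3 and 2.4]. Stein's equation
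$$g'(y)-yg(y)=\ell(y)-\mathbb E\ell(\mathcal N)$$
has a bounded, absolutely continuous solution with $|g'|\le1$. In the Lipschitz case, $g'$ is $2$-Lipschitz. In the indicator case, $yg(y)$ is non-decreasing and $|yg(y)|\le1$; the value $g'(z)$ is defined by the equation.

Put $h(y)=2y$ in the first case, and $h(y)=yg(y)+\mathbf 1\{y>z\}$ in the second. In both cases $h$ is non-decreasing, $\mathbb Eh(Z)^2\le4$, and $|g'(y)-g'(t)|\le|h(y)-h(t)|$ for all $y,t$. Integrating over $t$ between $y_0$ and $y$ gives
$$|g(y)-g(y_0)-(y-y_0)g'(y)|\le(y-y_0)\big(h(y)-h(y_0)\big).\tag{7}$$
The right side carries no absolute value, and this is what allows us to use (3).

For $S\subseteq V$, let $Z_S=Z-D_S/s=(F(V\setminus S)-\mathbb EF(V))/s$. By (4),
$$\mathbb E[Zg(Z)]=\frac1s\,\mathbb E\sum_{S\subseteq V}\psi(S)\big[g(Z)-g(Z_S)\big].$$
Applying (7) with $y=Z$ and $y_0=Z_S$ yields
$$\Big|\mathbb E[Zg(Z)]-\frac{\mathbb E[g'(Z)R]}{s^2}\Big|\le\frac1{s^2}\,\mathbb E\sum_{S\subseteq V}|\psi(S)|D_S\big[h(Z)-h(Z_S)\big].\tag{8}$$
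Now apply (3) to
$$\Phi(S,B)=|\psi(S)|\,\big(F(B\cup S)-F(B)\big)\,h\Big(\frac{F(B)-\mathbb EF(V)}s\Big).$$
It gives
$$\mathbb E\sum_{S\subseteq V}|\psi(S)|D_S\,h(Z_S)=\mathbb E\sum_{S\subseteq V'}|\psi(S)|D_S\,h(Z).$$
So the right side of (8) equals $\mathbb E[h(Z)Q]/s^2$. Therefore
$$|\mathbb E\ell(Z)-\mathbb E\ell(\mathcal N)|=\big|\mathbb E[g'(Z)-Zg(Z)]\big|\le\frac{\big|\mathbb E[g'(Z)(s^2-R)]\big|+\mathbb E[h(Z)Q]}{s^2}.$$
Since $\mathbb ER=s^2$ and $\mathbb EQ=0$, the Cauchy–Schwarz inequality finishes the proof. ∎

**Proof of (b).** Lemma 1 with $k=2m-1$ gives $\operatorname{Var}R=O(n)$ and $\operatorname{Var}Q=O(n)$. By (a), $s^2/n\to\sigma_f^2$.

If $\sigma_f>0$, Proposition 2 gives the bound $C/\sqrt n$ for large $n$. Both distances are always at most $2$, so enlarging $C$ covers all $n$. Since $Z_n(f)=(s/\sqrt n)Z$, we also get $Z_n(f)\to\sigma_f\mathcal N$ in $d_W$.

If $\sigma_f=0$, then $\mathbb E|Z_n(f)|\le s/\sqrt n\to0$. ∎

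## 4. General test functions

The aim is to show that $\operatorname{Var}L_n(f)\le Cn\|f\|_a^2$ when $f(0)=0$. The first step is the known Poincaré inequality for this model [14], for which we include a proof.

**Lemma 3.** *Let $H$ be a graph invariant with $|H(B)|\le C^{1+|B|}$. Then*
$$\operatorname{Var}H(V)\le\mathbb E\sum_{v\in V}\big(H(V)-H(V\setminus\{v\})\big)^2.$$

*Proof.* Let $X$ be a square-integrable function of independent variables $\omega_1,\dots,\omega_k$. The Efron–Stein inequality [4, Theorem 3.1] says that $\operatorname{Var}X\le\sum_i\mathbb E(X-X_i)^2$ whenever each $X_i$ is a square-integrable function of $(\omega_j)_{j\ne i}$.

Take $k\ge n$ independent points with law $\lambda/n$, and keep each with probability $n/k$. Let $\omega_i$ record point $i$, whether it is kept, and the independent uniform variables that decide its edges to the points $j<i$. The graph with point $i$ deleted does not depend on $\omega_i$. So the claim holds when the number of vertices is $\mathrm{Bin}(k,n/k)$ instead of $\mathrm{Poisson}(n)$.

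As $k\to\infty$, the binomial probability of $j$ vertices tends to $e^{-n}n^j/j!$ and is at most $n^j/j!$. Dominated convergence gives the claim. ∎

**Lemma 4.** *Let $A$ be the adjacency matrix of a finite graph, and let $A'$ be obtained by deleting a vertex $v$. Write $\Delta f=\operatorname{Tr}f(A)-\operatorname{Tr}f(A')$. If $f$ is locally absolutely continuous, $f(0)=0$ and $a>0$, then*
$$(\Delta f)^2\le\frac2a\,\|f\|_a^2\,(e^{2aA})_{vv}.$$

*Proof.* For $t>0$, let $\xi(t)$ be the number of eigenvalues of $A$ in $(t,\infty)$ minus the number of eigenvalues of $A'$ there. For $t<0$, define $\xi(t)$ in the same way using $(-\infty,t)$. This is a version of the spectral shift function. The eigenvalues of $A'$ interlace those of $A$, so $\xi(t)\in\{0,1\}$.

Summing $f(y)=\int_0^yf'(t)\,dt$ over the eigenvalues gives
$$\Delta f=\int_{\mathbb R}\operatorname{sgn}(t)f'(t)\xi(t)\,dt.\tag{9}$$
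By Cauchy–Schwarz and $\xi^2=\xi$,
$$(\Delta f)^2\le\|f\|_a^2\int e^{a|t|}\xi(t)\,dt.$$
Now write $e^{a|t|}=e^{-a|t|}+2\sinh(a|t|)$, and read (9) from right to left for the function $\chi(t)=\cosh(at)-1$. This gives
$$\int e^{a|t|}\xi(t)\,dt\le\frac2a\,(1+\Delta\chi).$$
Finally, for $q\ge1$, the number $\Delta(t^q)$ counts the closed walks of length $q$ that visit $v$. It is therefore at most $q(A^q)_{vv}\le2^q(A^q)_{vv}$. Summing the power series of $\chi$, and using $(A^q)_{vv}\ge0$ for odd $q$, gives $1+\Delta\chi\le(e^{2aA})_{vv}$. ∎

**Lemma 5.** *For $r>0$, put $b=\mathbb E[Ue^{r\sqrt U}]$. Under the hypothesis of (c),*
$$\mathbb E\operatorname{Tr}e^{rA_n}\le n\,\mathbb Ee^{Kb\sqrt U}<\infty.$$

*Proof.* Since $U\le e^{\sqrt U}$, we have $b<\infty$. For $z\in\mathbb R^V$, sum the inequality
$$2z_vz_w\le\sqrt{u_w/u_v}\;z_v^2+\sqrt{u_v/u_w}\;z_w^2$$
over all edges. This gives $z^\top A_nz\le\sum_v\delta_vz_v^2$, where $\delta_v=\sum_{w\sim v}\sqrt{u_w/u_v}$. By the min–max principle, the ordered eigenvalues of $A_n$ are at most the ordered values $\delta_v$. Hence $\operatorname{Tr}e^{rA_n}\le\sum_ve^{r\delta_v}$.

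The neighbours of an added vertex $v$ form a Poisson process with intensity $p(v,w)\lambda(dw)$. So (2) and the formula for the Laplace functional give
$$\mathbb E\sum_{v\in V}e^{r\delta_v}=\int\exp\Big\{\int p(v,w)\big(e^{r\sqrt{u_w/u_v}}-1\big)\,\lambda(dw)\Big\}\,\lambda(dv).$$
Since $u_v\ge1$, convexity gives $e^{r\sqrt{u_w/u_v}}-1\le u_v^{-1/2}(e^{r\sqrt{u_w}}-1)$. By (1), the inner integral is then at most $Kb\sqrt{u_v}$. ∎

**Proof of (c).** Suppose first that $f(0)=0$. By Cauchy–Schwarz, $|f(t)|\le a^{-1/2}\|f\|_ae^{a|t|/2}$. The eigenvalues of $A_B$ lie in $[-|B|,|B|]$, so Lemma 3 applies to $H(B)=\operatorname{Tr}f(A_B)$. Lemmas 3, 4 and 5 give
$$\operatorname{Var}L_n(f)\le\frac2a\,\|f\|_a^2\ \mathbb E\operatorname{Tr}e^{2aA_n}\le C_a\,n\,\|f\|_a^2,\tag{10}$$
where $C_a$ depends on neither $f$ nor $n$.

Next, polynomials are dense in $L^2(e^{-a|t|}dt)$. Indeed, let $g$ be orthogonal to all of them. The function $\zeta\mapsto\int g(t)e^{-a|t|}e^{\zeta t}\,dt$ is holomorphic for $|\operatorname{Re}\zeta|<a/2$, and all its Taylor coefficients at $0$ vanish. So the Fourier transform of $g(t)e^{-a|t|}$ vanishes, and $g=0$.

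Now let $f$ be any function as in (c), and let $\varepsilon>0$. Choose a polynomial $P$ with $P(0)=f(0)$ and $C_a\|f-P\|_a^2\le\varepsilon^2$. Applying (10) to $f-P$ gives
$$\sup_n\|Z_n(f)-Z_n(P)\|_{L^2}\le\varepsilon.$$
All moments of $U$ are finite, so (a) and (b) apply to $P$. The upper and lower limits of $\|Z_n(f)\|_{L^2}$ are therefore both within $\varepsilon$ of $\sigma_P$. Since $\varepsilon$ is arbitrary, the limit $\sigma_f$ exists and is finite, and $|\sigma_f-\sigma_P|\le\varepsilon$. Finally,
$$d_W(Z_n(f),\sigma_f\mathcal N)\le\varepsilon+d_W(Z_n(P),\sigma_P\mathcal N)+\varepsilon.$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

This completes the proof of the Theorem. It also identifies $\sigma_f^2$ as the continuous extension of the limiting variance form on polynomials, as in [12].

## 5. A complement: positivity of the variance

Proposition 5 of [12] gives sufficient conditions for $\sigma_f>0$. For degree at least two and $M>0$, its explicit conditions are that $f(0)\ne0$ or that all coefficients have the same sign. Identity (5) shows that neither is needed.

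**Proposition 6.** *Let $\varphi$ be non-increasing with $M>0$. If $f$ is a polynomial of degree exactly $m\ge2$ and $\mathbb EU^{2m-2}<\infty$, then $\sigma_f>0$.*

*Proof.* Take $\psi$ from (6), and split (5) according to $j=|S\cap T|$. Apply (2) successively to the disjoint sets $I=S\cap T$, $S\setminus I$ and $T\setminus I$. Given the vertices and the edges inside $I$, the graphs on $S$ and on $T$ are independent. So the $j$th part equals
$$\frac1{j!}\int\mathbb E\big[\Psi(\{v_1,\dots,v_j\})^2\big]\,d\lambda^j\ge0,\qquad\text{where }\ \Psi(I)=\mathbb E\Big[\sum_{B\subseteq V}\psi(I\cup B)\ \Big|\ \text{edges inside }I\Big].$$
Keep only the part $j=m$, in which $S=T$. On an $m$-clique, $\psi=m!\,\alpha_m$. Hence
$$\operatorname{Var}L_n(f)\ge(m!\,\alpha_m)^2\ \mathbb E\,\#\{m\text{-cliques in }V\}.$$
Because $\varphi$ is non-increasing, $M>0$ and $\kappa\ge1$, there are $\rho,p_0>0$ such that $p(v,w)\ge p_0$ whenever $\|x_v-x_w\|\le\rho$. For large $n$, the window $W_n$ contains at least a constant times $n$ disjoint cubes of diameter $\rho$. Each contains an $m$-clique with probability bounded away from zero. So the expected number of $m$-cliques is at least a positive constant times $n$. ∎
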